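\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{objective}{Objective}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\LR}{\mathcal{L}_R}
\newcommand{\Lp}{\mathcal{L}_\phi}
\newcommand{\Le}{\mathcal{L}_\eta}
\newcommand{\Lz}{\mathcal{L}_0}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gen}{\mathrm{gen}}

\title{Sharp Stability Conditions and Exact Reserve Sharing\\
for Frequency Control through MTDC Transmission Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
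\maketitle

\begin{abstract}
In this paper we derive sharp stability conditions for a distributed controller of Andreasson et al., which shares frequency reserves between asynchronous AC systems through a multi-terminal HVDC (MTDC) grid. The controller was known to be stable when its communication weights are proportional to the DC conductances and its damping exceeds a threshold, and to be optimal in a high-gain limit. We remove the proportionality assumption and show that the constant in the threshold is best possible on every DC grid. Exact optimality requires zero damping. For this case we give necessary and sufficient conditions for stability regardless of the AC parameters. We also show that the stability theorem stated earlier for $\pi$-link cables is false, and repair it by a condition with an optimal constant. Finally, we add a local feedforward term to the generation control and prove that no condition is then needed. The modified controller is exponentially stable and exactly optimal for all positive gains, all AC networks, all $\pi$-link cables, all connected communication graphs and all constant communication delays.
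\end{abstract}

\section{Introduction}
An MTDC grid can carry power between AC systems that are not synchronized. If its converters react to frequency deviations, a load change in one system can be covered by the reserves of all of them. The converters must also hold the DC voltages near their nominal values. Both tasks act on the same power injections, which makes it hard to guarantee stability.

Consensus-based and voltage-based schemes for sharing primary reserves were analyzed in \cite{dai2010,sarlette2012}. In \cite{dai2010} one converter regulates the DC voltage, and long communication delays are found to destroy convergence. In \cite{andreasson2015,andreasson2017}, Andreasson, Wiget, Dimarogonas, Johansson and Andersson combine distributed averaging control of the generators with converters that emulate AC tie lines. Their main theorem rests on two assumptions: the communication Laplacian is a multiple $k_\phi$ of the DC conductance Laplacian, and the damping $\gamma$ of the emulated angles exceeds $k_\phi/4$ in per unit. Frequency restoration and optimality are obtained in a high-gain limit. The simulations in \cite{andreasson2017} use $\gamma=0$, which the theorem does not cover, and communication delays are left for future work.

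Watson and Lestas \cite{watson2021} later achieved exact frequency restoration and optimal dispatch in general hybrid AC/DC networks, with local convergence under nonlinear AC power flows. Their analysis assumes resistive DC lines and that the capacitance-weighted average of all DC voltages is available to the converters without lag. Dual-port grid-forming converters are analyzed at the primary control level in \cite{subotic2021}. For a single AC network, secondary control that tolerates arbitrary constant delays is developed in \cite{li2022}.

One would like the controller of \cite{andreasson2017} to be stable and exactly optimal without either assumption. We show that this is false, identify what can replace the assumptions, and make the statement true by modifying the controller. Our results are the following.
\begin{enumerate}
\item For an arbitrary communication graph, a single matrix inequality gives stability (Theorem~\ref{th:damped}). Under proportional weights, on any DC grid, stability for all remaining parameters holds if and only if $\gamma\ge k_\phi/4$ (Corollary~\ref{cor:threshold}).
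\item For $\gamma=0$, stability for all inertias and secondary gains can be achieved if and only if the two Laplacians satisfy a commutation relation (Theorem~\ref{th:undamped}). The control objective is then met exactly, with finite gains.
\item For inductive lines the two assumptions of \cite{andreasson2017} do not imply stability, contrary to Theorem~6 of its arXiv version. We give a valid condition with an optimal constant (Theorem~\ref{th:pi}).
\item A modified controller needs no assumption on the gains, the network parameters or the delays (Theorem~\ref{th:ff}). In contrast to \cite{watson2021}, no global average has to be known, the lines may be inductive, and the voltage cost weights are arbitrary.
\end{enumerate}
All results concern the linear model of \cite{andreasson2017}.

The paper proceeds as follows. Section~\ref{sec:model} sets up the model and the objective. Section~\ref{sec:control} treats single-generator areas and resistive lines. Sections~\ref{sec:ac} and~\ref{sec:pi} add AC networks and $\pi$-links, and Section~\ref{sec:ff} introduces the modified controller. Section~\ref{sec:examples} gives two examples and Section~\ref{sec:conclusions} concludes. The longer proofs are in the Appendix.

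\section{Model and problem setup}
\label{sec:model}
\subsection{Notation}
All graphs are undirected and connected, with positive edge weights. We write $1_n$ for the vector of ones, $e_i$ for the $i$th unit vector and $\jj$ for the imaginary unit. For $Q\succeq0$ we put $\|v\|_Q^2=v^*Qv$. The pseudoinverse of a Laplacian $\mathcal L$ is $\mathcal L^\dagger$, and the effective resistance between nodes $i$ and $j$ is $(e_i-e_j)^T\mathcal L^\dagger(e_i-e_j)$. A linear system is called \emph{stable} if, for every constant input, it has a unique equilibrium and this equilibrium is globally exponentially stable. It is called \emph{unstable} if it has an eigenvalue with positive real part.

\subsection{Model and objective}
We use the model of \cite{andreasson2017}, with $n\ge2$ converters and one AC area per converter. All variables are deviations from a nominal operating point, and the nominal DC voltage is $V^{\mathrm{nom}}=1$ p.u. The DC voltages $V$ and the injected powers $P$ satisfy
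\begin{equation}
C\dot V=-\LR V+P, \label{eq:dc}
\end{equation}
where $C=\diag(C_i)\succ0$ holds the capacitances and $\LR$ is the Laplacian with weights $1/R_{ij}$. For another value of $V^{\mathrm{nom}}$, multiply $C$ and $\LR$ by it throughout. Area $i$ has inertia $m_i>0$, and its frequency obeys
\begin{equation}
m_i\dot\omega_i=P_i^\gen+P_i^m-P_i, \label{eq:swing}
\end{equation}
where $P_i^\gen$ is the controlled generation and $P_i^m$ is a constant disturbance.

\begin{objective}\label{obj}
Let $f_i^P,f_i^V>0$ be given. The frequency deviations tend to zero. The generation tends to the minimizer of $\frac12\sum_if_i^P(P_i^\gen)^2$ subject to $\sum_i(P_i^\gen+P_i^m)=0$. The voltages tend to the minimizer of $\frac12\sum_if_i^VV_i^2$ among the voltages that carry the resulting injections.
\end{objective}

The injections determine $V$ up to a multiple of $1_n$. Hence an equilibrium meets Objective~\ref{obj} if and only if
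\begin{equation}
\omega=0,\qquad f_i^PP_i^\gen\text{ does not depend on }i,\qquad \textstyle\sum_if_i^VV_i=0. \label{eq:kkt}
\end{equation}

\section{Distributed frequency control}
\label{sec:control}
\subsection{Controller structure}
The controller of \cite{andreasson2017} has positive gains $K_i^\omega$, $K_i^V$, $K_i^{\mathrm{droop}}$, $K_i^{\mathrm{droop,I}}$, a damping $\gamma\ge0$, and two communication Laplacians $\Le$ and $\Lp$ with weights $c^\eta_{ij}$ and $c^\phi_{ij}$. Put $\rho_i=K_i^V/K_i^\omega$ and $x_i=\omega_i/\rho_i$, and define
\[
K=\diag(K_i^V),\quad J=\diag(\rho_im_i),\quad D=\diag(\rho_iK_i^{\mathrm{droop}}),\quad A=\diag(\rho_iK_i^{\mathrm{droop,I}}).
\]
These four are arbitrary positive diagonal matrices, with entries $K_i$, $J_i$, $D_i$, $A_i$. The generation and converter controllers read
\begin{align}
P^\gen&=-Dx-A\eta, & \dot\eta&=Ax-\Le\eta, \label{eq:gen}\\
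P&=K(x-V)+\Lp\phi, & \dot\phi&=x-\gamma\phi, \label{eq:conv}
\end{align}
and \eqref{eq:swing} becomes $J\dot x=P^\gen+P^m-P$. Only differences of the emulated angles $\phi$ act on the system. As in \cite{andreasson2017}, we therefore regard $\phi$ modulo multiples of $1_n$. The \emph{closed loop} is \eqref{eq:dc}, \eqref{eq:swing}, \eqref{eq:gen}, \eqref{eq:conv}.

\subsection{Stability analysis}
Let $\kappa$ be the smallest number with $\Lp\preceq\kappa\LR$. The result of \cite{andreasson2017} is that the closed loop is stable if $\Lp=\kappa\LR$ and $\gamma>\kappa/4$. We replace both requirements by one inequality.

\begin{assumption}\label{ass:damping}
$\gamma>0$ and $\Lp\LR^\dagger\Lp\preceq4\gamma(\Lp+\gamma K)$.
\end{assumption}

\begin{theorem}\label{th:damped}
Under Assumption~\ref{ass:damping} the closed loop is stable.
\end{theorem}

\begin{remark}\label{rem:kappa}
Since $\LR^\dagger\preceq\kappa\Lp^\dagger$, we have $\Lp\LR^\dagger\Lp\preceq\kappa\Lp$. So Assumption~\ref{ass:damping} holds whenever $\gamma\ge\kappa/4$, whatever the two graphs are. It also holds for any given $\gamma>0$ once the gains $K_i$ are large enough.
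\end{remark}

The next result goes in the opposite direction. Let $r_{ij}$ and $r^\phi_{ij}$ be the effective resistances of $\LR$ and $\Lp$.

\begin{theorem}\label{th:sharp}
Let $\LR$, $\Lp$ and $\gamma\ge0$ satisfy $4\gamma<r_{ij}/r_{ij}^\phi$ for some $i\ne j$. Then the closed loop is unstable for some $C$, $K$, $J$, $D$, $A$ and $\Le$.
\end{theorem}

In all our instability results, $\Le$ can be taken to be a multiple of any prescribed Laplacian $\Lz$.

\begin{corollary}\label{cor:threshold}
Suppose that $\Lp=\kappa\LR$, or that $\Lp$ and $\LR$ are Laplacians of the same tree with arbitrary weights. Then the closed loop is stable for all $C$, $K$, $J$, $D$, $A$, $\Le$ if and only if $\gamma\ge\kappa/4$. In particular, the constant $4$ in Assumption~\ref{ass:damping} cannot be increased on any DC grid.
\end{corollary}
\begin{proof}
Sufficiency is Remark~\ref{rem:kappa}. If $\Lp=\kappa\LR$, then $r_{ij}/r_{ij}^\phi=\kappa$ for all pairs. On a tree the edge differences are independent coordinates, so $\kappa$ is the largest value of $c^\phi_{ij}R_{ij}=r_{ij}/r^\phi_{ij}$ over the edges. Theorem~\ref{th:sharp} gives necessity in both cases. For the last claim, let $c>4$ and take $\Lp=c\gamma\LR$. Then $\Lp\LR^\dagger\Lp=c\gamma\Lp$ and $\gamma<\kappa/4$.
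\end{proof}

\subsection{The undamped controller}
Positive damping is incompatible with Objective~\ref{obj}. Indeed, if $\gamma>0$ and $x=0$ at an equilibrium, then $\Lp\phi=0$ and $(\LR+K)V=0$. Thus $P=0$ and no reserves are shared. We therefore turn to $\gamma=0$, where the following relation is decisive.

\begin{assumption}\label{ass:commute}
$\Lp K^{-1}\LR=\LR K^{-1}\Lp$.
\end{assumption}

This holds for $\Lp=\kappa\LR$. It also holds, for every DC grid, for the complete graph with $c_{ij}^\phi$ proportional to $K_iK_j$, because $\Lp K^{-1}\LR$ is then a multiple of $\LR$.

\begin{theorem}\label{th:undamped}
Let $\gamma=0$, and fix $\LR$, $C$, $K$ and $\Lp$.
\begin{enumerate}
\item[(a)] If Assumption~\ref{ass:commute} fails, then for every $D$ the closed loop is unstable for some $J$, $A$, $\Le$.
\item[(b)] If Assumption~\ref{ass:commute} holds, there is a number $d_0$ such that the closed loop is stable for all $J$, $A$, $\Le$ whenever $D\succ d_0I$.
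\item[(c)] If Assumption~\ref{ass:commute} holds, the closed loop is also stable for all $J$, $A$, $\Le$ whenever
\begin{equation}
\kappa^2C_i^2\Big(\frac1{2D_i}+\frac1{K_i}\Big)<K_i,\qquad i=1,\dots,n. \label{eq:local}
\end{equation}
\item[(d)] The closed loop is stable for all $D$, $J$, $A$, $\Le$ if and only if Assumption~\ref{ass:commute} holds and $C$ is a scalar multiple of $K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exact}
Let $\gamma=0$, $A_i=1/f_i^P$ and $K_i=f_i^V$. Whenever the closed loop is stable, it meets Objective~\ref{obj}. In particular, for every plant and all costs, the objective is met with $\Lp=\kappa\LR$, any $\kappa>0$, and sufficiently large finite droop gains.
\end{corollary}
\begin{proof}
At the equilibrium, $\phi$ is constant modulo $1_n$, so $x=c1_n$. Summing the equations $Ax=\Le\eta$ gives $c=0$. Hence $\eta$ is a multiple of $1_n$, and $f_i^PP_i^\gen=-\eta_i$ does not depend on $i$. By \eqref{eq:dc} and \eqref{eq:conv}, $0=1_n^TP=-1_n^TKV$. This is \eqref{eq:kkt}. The last claim follows from Theorem~\ref{th:undamped}(b).
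\end{proof}

\section{Generalization to AC generation networks}
\label{sec:ac}
Let area $i$ now have $n_i$ generator buses, with the converter at the first one. Let $\bx_i$ be the vector of their frequencies divided by $\rho_i$, and let $\delta_i$ be the vector of their angles, modulo multiples of $1_{n_i}$. In our scaling the network model of \cite{andreasson2017} is
\begin{equation}
\begin{aligned}
\dot\delta_i&=\rho_i\bx_i, &
\bJ_i\dot\bx_i&=-\mathcal L_i^{\mathrm{AC}}\delta_i+P_i^\gen+P_i^m-e_1P_i,\\
P_i^\gen&=-\bD_i\bx_i-a_i\eta_i, &
\dot\eta_i&=a_i^T\bx_i-(\Le\eta)_i .
\end{aligned}\label{eq:acnet}
\end{equation}
Here $\mathcal L_i^{\mathrm{AC}}$ is the Laplacian of the AC grid, $\bJ_i$ and $\bD_i$ are positive diagonal matrices, and $a_i$ is a positive vector. From now on $x_i$ and $D_i$ denote the first entries of $\bx_i$ and $\bD_i$, so that \eqref{eq:conv} is unchanged. In Objective~\ref{obj} and \eqref{eq:kkt}, the frequency and generation requirements now range over all generator buses. We say that the gains are \emph{tuned to the costs} if $K_i=f_i^V$ and the entries of the $a_i$ are the reciprocals of the generation cost coefficients.

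\begin{theorem}\label{th:ac}
Theorem~\ref{th:damped}, parts (b) and (c) of Theorem~\ref{th:undamped}, and the ``if'' direction of part (d) hold for arbitrary AC networks \eqref{eq:acnet}. So does Corollary~\ref{cor:exact}, with gains tuned to the costs.
\end{theorem}

\section{Generalization to $\pi$-link HVDC model}
\label{sec:pi}
Let each DC line now be a chain of one or more segments. Segment $\ell$ has resistance $R_\ell>0$ and inductance $L_\ell>0$, and each node $v$, whether a terminal or a junction of two segments, has capacitance $C_v>0$. Thus
\begin{equation}
L_\ell\dot I_\ell=-R_\ell I_\ell+\Delta_\ell V,\qquad
C_v\dot V_v=P_v-(\text{net current leaving }v), \label{eq:pi}
\end{equation}
where $\Delta_\ell V$ is the voltage drop along the segment and $P_v=0$ at junctions. The vector $V$ still denotes the terminal voltages, and $\LR$ is formed from the total line resistances $R_{ij}$. Let $\tau=\max_\ell L_\ell/R_\ell$.

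\begin{assumption}\label{ass:inductance}
$\tau^2\Lp\LR^\dagger\Lp\preceq4K$.
\end{assumption}

\begin{theorem}\label{th:pi}
Consider the closed loop with the lines \eqref{eq:pi}.
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{ass:damping} and~\ref{ass:inductance} it is stable, for arbitrary AC networks.
\item[(b)] Theorem~\ref{th:undamped}(b) and Corollary~\ref{cor:exact} remain true, for arbitrary AC networks.
\item[(c)] Let each line be a single segment. For every such grid, every $\Lp$ and every $\gamma\ge0$, the closed loop with single-generator areas is unstable for some $C$, $K$, $J$, $D$, $A$, $\Le$.
\item[(d)] Part (a) is false if the constant $4$ in Assumption~\ref{ass:inductance} is replaced by a larger one.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) contradicts the $\pi$-link theorem of \cite{andreasson2017}, for which only a proof sketch is given. The derivative of the Lyapunov function used there contains the indefinite term $V^T\Lp\phi$. With resistive lines this term is absorbed by $V^T\LR V$ and $\gamma\phi^T\Lp\phi$. With inductive lines the dissipation $V^T\LR V$ is replaced by $\sum_\ell R_\ell I_\ell^2$, which does not control the voltages. Section~\ref{sec:examples} gives a numerical counterexample.
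\end{remark}

\section{Frequency control without stability conditions}
\label{sec:ff}
\subsection{Controller structure}
The instabilities above arise because the DC voltage feedback in \eqref{eq:conv} reaches the AC frequencies. We now let the generator at each converter bus supply the power that this feedback demands, and arrange that this power vanishes in steady state. Let $d_{ij}\ge0$ be the constant delay of messages from $j$ to $i$. We propose
\begin{equation}
\begin{aligned}
P_i^\gen&=-\bD_i\bx_i-a_i\eta_i-K_iu_ie_1, &
\dot\eta_i(t)&=a_i^T\bx_i(t)-\sum_jc^\eta_{ij}\big(\eta_i(t)-\eta_j(t-d_{ij})\big),\\
P&=K(x-u)+\cI x, &
Ku&=KV-\cI u .
\end{aligned}\label{eq:ff}
\end{equation}
Here $\cI x$ and $\cI u$ are the outputs of two separate copies of a distributed integrator $\cI$. Without delays we may take
\begin{equation}
\cI v=\Lp\psi,\qquad\dot\psi=v, \label{eq:int1}
\end{equation}
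with $\psi$ modulo multiples of $1_n$. Then $P=K(x-V)+\cI x+\cI u$, which is the undamped controller \eqref{eq:conv} with one more term. Moreover $K\dot u=K\dot V-\Lp u$, so $u$ is a dynamic consensus estimate of the weighted average voltage, as in \cite{spanos2005,nasirian2015}.

With delays we choose any spanning tree of the communication graph and any $\theta>0$, and take
\begin{equation}
(\cI v)_i=\sum_jc^\phi_{ij}(v_i-2z_{ij}),\qquad
\theta\dot z_{ij}(t)=-z_{ij}(t)+v_j(t-d_{ij})-z_{ji}(t-d_{ij}), \label{eq:int2}
\end{equation}
where $j$ ranges over the neighbors of $i$ in the tree. This is the filtered wave-variable construction of teleoperation \cite{anderson1989,niemeyer1991}; see \cite{li2022} for the use of wave variables in frequency control. The delayed averaging of $\eta$ follows \cite{chopra2006}. With \eqref{eq:int2}, the equation for $u$ is solved locally by
\[
\Big(K_i+\sum_jc^\phi_{ij}\Big)u_i=K_iV_i+2\sum_jc^\phi_{ij}z_{ij}.
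\]
Each area uses its own measurements and at most three scalars from each neighbor. It needs no knowledge of inertias, capacitances, line data or delays.

\subsection{Stability analysis}
\begin{theorem}\label{th:ff}
Consider arbitrary AC networks and a DC grid of the form \eqref{eq:dc} or \eqref{eq:pi}. Apply the controller \eqref{eq:ff} with the integrator \eqref{eq:int2}, or with \eqref{eq:int1} if there are no delays. The resulting system is stable for all positive gains, all connected communication graphs and all constant delays. If the gains are tuned to the costs, it meets Objective~\ref{obj}.
\end{theorem}

\begin{remark}
The term $K_iu_i$ must be delivered by the local generator without lag. The model \eqref{eq:swing}, like that of \cite{andreasson2017}, permits this. Theorem~\ref{th:ff} makes no claim about slow governors.
\end{remark}

\section{Examples}
\label{sec:examples}
\emph{An unstable $\pi$-link.} Take two single-generator areas joined by one segment with $R=2$ and $L=20$. Let
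\[
K_i^V=K_i^\omega=1,\quad m_i=A_i=0.1,\quad C_i=D_i=0.01,\quad c_{12}^\eta=\tfrac12,\quad c_{12}^\phi=\tfrac32,\quad\gamma=1 .
\]
Then $\Lp=3\LR$ and $\gamma>3/4$, so both assumptions of \cite{andreasson2017} hold. The modes that are antisymmetric in the two areas satisfy
\[
0.1s+0.01+\frac{0.01}{s+1}+\frac{Y}{Y+1}\cdot\frac{s+4}{s+1}=0,\qquad Y=0.01s+\frac1{1+10s}.
\]
Clearing denominators gives
\[
0.01s^4+1.112s^3+1.7131s^2+1.4602s+4.04=0 .
\]
The first column of the Routh table is, after rounding, $(0.01,\,1.112,\,1.70,\,-1.18,\,4.04)$. So two eigenvalues lie in the open right half-plane.

\emph{The six-terminal grid of \cite{andreasson2017}.} We use the resistive model with the published data $\gamma=0$, $K=80I$ and $D_i=720/1501$. Lumping all adjacent line capacitances at each terminal gives $C_i<0.07$. If every DC line carries a communication link with $c^\phi_{ij}=15/R_{ij}$, then $\kappa=15$. The left side of \eqref{eq:local} is below $1.2$ and the right side is $80$. The system is thus stable for all inertias and secondary gains.

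The simulations in \cite{andreasson2017} instead communicate along the path $1,2,\dots,6$. The $(1,6)$ entry of $\LR\Lp$ is then zero, while that of $\Lp\LR$ is not, because of the line $(2,6)$. By Theorem~\ref{th:undamped}(a), some inertias and secondary gains destabilize this configuration. This does not conflict with the stability observed there for one choice of parameters.

\section{Conclusions}
\label{sec:conclusions}
We have extended the stability theorem of \cite{andreasson2017} to arbitrary communication graphs, shown that its constant is optimal, corrected it for inductive lines, and characterized robust stability in the undamped case. The instability results limit what can be guaranteed independently of the parameters; they do not say that typical grids are unstable. A local feedforward term removes all conditions and gives exact optimality under arbitrary constant delays.

One gap remains for the original controller. For a general pair of Laplacians, $\gamma\ge\frac14\max_{i\ne j}r_{ij}/r^\phi_{ij}$ is necessary and $\gamma\ge\frac14\kappa$ is sufficient for stability under all remaining parameters. We have not determined the threshold when these bounds differ. Nonlinear power flows and governor dynamics are also left for future work.

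\appendices
\section{Modes of the closed loop}
A \emph{mode} is a complex solution proportional to $e^{st}$ of a closed-loop system with $P^m=0$. We identify it with its amplitude. A linear system, possibly of retarded type with finitely many constant delays, is stable if and only if it has no nonzero mode with $\re s\ge0$ \cite[Ch.~7]{hale1993}. In this appendix $\re s\ge0$. We work with the models \eqref{eq:acnet} and \eqref{eq:pi}, and include resistive lines by setting $L_\ell=\tau=0$.

\emph{The DC grid.} Multiply each node equation in \eqref{eq:pi} by $\bar V_v$ and sum. This gives
\begin{equation}
V^*P=s\sum_vC_v|V_v|^2+\sum_\ell(R_\ell+\bar sL_\ell)|I_\ell|^2,
\qquad\text{so}\qquad \re V^*P\ge\sum_\ell R_\ell|I_\ell|^2. \label{eq:dcpower}
\end{equation}
If $V=0$, all currents vanish, and hence so do all junction voltages. The line variables are therefore determined by $V$. So $P=Y(s)V$, where $Y$ is rational, has no poles in $\re s\ge0$, and satisfies $Y(0)=\LR$. By \eqref{eq:dcpower}, $\re V^*Y(s)V\ge0$, with equality only if $V$ is a multiple of $1_n$.

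For $s=\jj\nu$, the Cauchy--Schwarz inequality along the line $(i,j)$ gives
\[
|V_i-V_j|^2\le\Big(\sum_\ell|R_\ell+\jj\nu L_\ell||I_\ell|\Big)^2\le(1+\tau^2\nu^2)R_{ij}\sum_\ell R_\ell|I_\ell|^2 .
\]
Dividing by $R_{ij}$ and summing over the lines, we get
\begin{equation}
\re V^*Y(\jj\nu)V\ge\frac{\|V\|^2_{\LR}}{1+\tau^2\nu^2}. \label{eq:dcloss}
\end{equation}

\emph{The AC areas.} The next lemma allows delays in the averaging of $\eta$, as in \eqref{eq:ff}.

\begin{lemma}\label{lem:ac}
Suppose that a mode of \eqref{eq:acnet} with input $P$ satisfies $\re x^*P\ge-\vartheta\|x\|_D^2$ for some $\vartheta\in[0,1)$. Then all $\bx_i$ vanish. If in addition $1_n^TP=0$, then $P$, $\eta$ and all $\delta_i$ vanish.
\end{lemma}
\begin{proof}
Let $(\Le(s)\eta)_i=\sum_jc^\eta_{ij}(\eta_i-e^{-sd_{ij}}\eta_j)$. Then $\re\eta^*\Le(s)\eta\ge\sum_{i<j}c^\eta_{ij}(|\eta_i|-|\eta_j|)^2\ge0$. Multiply the swing equations by $\bx_i^*$ and the equation for $\eta$ by $\eta^*$, add, and take real parts:
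\[
(\re s)\Big(\|\eta\|^2+\sum_i\big(\|\bx_i\|^2_{\bJ_i}+\rho_i^{-1}\|\delta_i\|^2_{\mathcal L_i^{\mathrm{AC}}}\big)\Big)
+\sum_i\|\bx_i\|_{\bD_i}^2+\re\eta^*\Le(s)\eta+\re x^*P=0 .
\]
Hence all $\bx_i=0$, and so $(sI+\Le(s))\eta=0$. For $s\ne0$ this matrix is strictly diagonally dominant, and for $s=0$ it is a Laplacian. In both cases $\eta=c1_n$ for some $c$. Summing the swing equations of area $i$ gives $c\,1_{n_i}^Ta_i+P_i=0$. If $1_n^TP=0$, then $c=0$ and $P=0$. Finally $\mathcal L_i^{\mathrm{AC}}\delta_i=0$.
\end{proof}

\emph{The interconnection.} The Hermitian part of $Y+K$ is at least $K$, so $(Y+K)^{-1}$ is bounded on $\re s\ge0$. Define
\[
T(s)=Y(Y+K)^{-1}=I-K(Y+K)^{-1},\qquad G(s)=T(s)\Big(K+\frac{\Lp}{s+\gamma}\Big).
\]
For $s+\gamma\ne0$, the DC grid and the converter controller \eqref{eq:conv} give
\begin{equation}
V=(Y+K)^{-1}\Big(K+\frac{\Lp}{s+\gamma}\Big)x,\qquad P=G(s)x. \label{eq:port}
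\end{equation}

\begin{lemma}\label{lem:criterion}
Let $\vartheta\in[0,1)$. If $\re x^*G(s)x\ge-\vartheta\|x\|_D^2$ for all $x$ and all $s$ with $\re s\ge0$ and $s+\gamma\ne0$, then the closed loop is stable.
\end{lemma}
\begin{proof}
Consider a mode with $s+\gamma\ne0$. By Lemma~\ref{lem:ac}, $x=0$. Then $\phi$, $V$, $P$ and the line variables vanish, and Lemma~\ref{lem:ac} shows that the whole mode is zero.

If $s=\gamma=0$, then $x$ is a multiple of $1_n$ and $P=\LR V$. So $1_n^TP=0$ and $x^*P=0$. By Lemma~\ref{lem:ac}, $P$ and all AC variables vanish. Hence $V=c1_n$ and $cK1_n=\Lp\phi$. Summing the entries gives $c=0$, so the mode is zero.
\end{proof}

\section{Proofs of stability}
\begin{proof}[Proof of Theorems~\ref{th:damped} and~\ref{th:pi}(a), for arbitrary AC networks]
Let $s=\jj\nu$ and $b=1/(\jj\nu+\gamma)$, so that $\re b=\gamma|b|^2$. Given $x$, define $V$ and $P$ by \eqref{eq:port} and put $q=x-V$. Then $P=YV=Kq+b\Lp(q+V)$, and
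\[
\re x^*P=\re q^*P+\re V^*P=\|q\|_K^2+\gamma|b|^2\|q\|_{\Lp}^2+\re(b\,q^*\Lp V)+\re V^*YV .
\]
Since $\Lp q$ is orthogonal to $1_n$,
\[
|b\,q^*\Lp V|\le|b|\,\|\Lp q\|_{\LR^\dagger}\|V\|_{\LR}
\le\frac{|b|^2(1+\tau^2\nu^2)}4\|\Lp q\|^2_{\LR^\dagger}+\frac{\|V\|^2_{\LR}}{1+\tau^2\nu^2}.
\]
Using \eqref{eq:dcloss} and $|b|^{-2}=\gamma^2+\nu^2$, we obtain
\[
\re x^*G(\jj\nu)x\ge|b|^2q^*\Big[\Big(\gamma^2K+\gamma\Lp-\tfrac14\Lp\LR^\dagger\Lp\Big)+\nu^2\Big(K-\tfrac{\tau^2}4\Lp\LR^\dagger\Lp\Big)\Big]q .
\]
The right side is nonnegative by Assumptions~\ref{ass:damping} and~\ref{ass:inductance}; the latter is vacuous when $\tau=0$. As $\gamma>0$, the function $\re x^*G(s)x$ is bounded and harmonic on $\re s\ge0$. By the minimum principle it is nonnegative there, and Lemma~\ref{lem:criterion} applies with $\vartheta=0$.
\end{proof}

For $\gamma=0$ put
\[
N=(\LR+K)^{-1},\qquad H=T(0)\Lp=\LR N\Lp,\qquad
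\tilde{\mathcal L}_R=K^{-1/2}\LR K^{-1/2},\qquad\tilde{\mathcal L}_\phi=K^{-1/2}\Lp K^{-1/2}.
\]
Assumption~\ref{ass:commute} says that $\tilde{\mathcal L}_R$ and $\tilde{\mathcal L}_\phi$ commute. Since $K^{-1/2}HK^{-1/2}=(I-(\tilde{\mathcal L}_R+I)^{-1})\tilde{\mathcal L}_\phi$, this is equivalent to $H=H^T$. In that case the two matrices have a common orthonormal eigenbasis, their eigenvalues $\lambda_r$ and $\mu_r$ satisfy $0\le\mu_r\le\kappa\lambda_r$, and $H\succeq0$.

\begin{proof}[Proof of the stability claims in Theorems~\ref{th:undamped}, \ref{th:ac} and~\ref{th:pi}(b)]
Let $\gamma=0$ and let Assumption~\ref{ass:commute} hold. We verify the hypothesis of Lemma~\ref{lem:criterion} in each case. Write
\begin{equation}
G(s)=\frac Hs+T(s)K+\frac{T(s)-T(0)}s\Lp . \label{eq:split}
\end{equation}
The first term satisfies $\re(x^*Hx/s)\ge0$.

\emph{Part (b).} The matrix $T$ is rational and bounded on $\re s\ge0$, for resistive lines and for $\pi$-links. So the sum of the last two terms in \eqref{eq:split} has norm at most some $d_0$ there. Take $\vartheta=d_0/\min_iD_i$.

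\emph{Part (c).} Here $Y=sC+\LR$ and $T(s)-T(0)=sK(Y+K)^{-1}CN$. Given $x$, put
\[
U=(Y^*+K)^{-1}Kx,\qquad q=x-U,\qquad v=N\Lp x,\qquad Q=\|q\|_K^2+\|U\|^2_{\LR}.
\]
Then $Kq=Y^*U$ and $x^*TKx=q^*Kx=\|q\|_K^2+U^*YU$. The last term of \eqref{eq:split} contributes $U^*Cv$. Therefore
\[
\re x^*G(s)x\ge Q-|U^*Cv| .
\]
Let $\chi_r$ be the coordinates of $K^{1/2}x$ in the common eigenbasis. Since $\min_\zeta(|\chi-\zeta|^2+\lambda|\zeta|^2)=\lambda|\chi|^2/(1+\lambda)$,
\[
\|v\|_K^2=\sum_r\frac{\mu_r^2|\chi_r|^2}{(1+\lambda_r)^2}\le\kappa^2\sum_r\frac{\lambda_r|\chi_r|^2}{1+\lambda_r}\le\kappa^2Q .
\]
Choose $\vartheta\in(0,1)$ such that \eqref{eq:local} still holds with $\vartheta D_i$ in place of $D_i$. Then
\[
C_i|U_i||v_i|\le C_i(|x_i|+|q_i|)|v_i|
\le\vartheta D_i|x_i|^2+\frac{K_i}2|q_i|^2+C_i^2\Big(\frac1{4\vartheta D_i}+\frac1{2K_i}\Big)|v_i|^2,
\]
and the last coefficient is at most $K_i/(2\kappa^2)$. Summing over $i$ gives $|U^*Cv|\le\vartheta\|x\|_D^2+Q$, as required.

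\emph{Part (d), ``if''.} Let $C=\alpha K$. In the common eigenbasis, $K^{-1/2}G(s)K^{-1/2}$ is diagonal with entries
\[
\frac{\alpha s+\lambda_r}{\alpha s+\lambda_r+1}\Big(1+\frac{\mu_r}s\Big).
\]
For $\im s\ge0$ the first factor has argument in $[0,\pi/2]$ and the second has argument in $[-\pi/2,0]$. The product thus has nonnegative real part. The case $\im s\le0$ follows by conjugation. Take $\vartheta=0$.

Lemma~\ref{lem:criterion} covers arbitrary AC networks, so these three arguments do too. The proof of Corollary~\ref{cor:exact} also carries over. At an equilibrium, the equation for $\delta_i$ forces $\bx_i=x_i1_{n_i}$, and the DC grid satisfies $P=\LR V$ for $\pi$-links as well.
\end{proof}

\section{Proofs of instability}
In this appendix the areas are single generators and $\Lz$ is a prescribed Laplacian. For $\re s>0$ the AC side satisfies $P=-y(s)x$, where
\[
y(s)=sJ+D+A(sI+\Le)^{-1}A .
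\]
If $y(s)+G(s)$ is singular, a null vector $x$ extends to a mode, so the closed loop is unstable.

Let each line be a single segment with $L_\ell\ge0$. Then $Y=sC+\mathcal L(s)$, where $\mathcal L(s)$ is the Laplacian with weights $1/(R_\ell+sL_\ell)$. For $\re s\ge0$ these weights have positive real part. Hence there is a unique $V$ with $V_1=1$, $V_2=0$ and $(\mathcal L(s)V)_i=0$ for $i\ge3$. Let
\[
h(s)=(\mathcal L(s)V)_1=V^*\mathcal L(s)V
\]
be the effective admittance between terminals $1$ and $2$, as in Kron reduction \cite{dorfler2013}. For $\nu>0$ we have $\re h(\jj\nu)>0$ and $\im h(\jj\nu)\le0$. Put $g=1/r^\phi_{12}$.

\begin{lemma}\label{lem:unstable}
Suppose that $k>0$ and $\nu>0$ satisfy
\begin{equation}
4\re h(\jj\nu)\,\big(k(\gamma^2+\nu^2)+\gamma g\big)<g^2 . \label{eq:violate}
\end{equation}
Then the closed loop is unstable for some parameters with $K_2=k$, with $K_1$ arbitrarily large, and with $\Le$ a multiple of $\Lz$.
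\end{lemma}
\begin{proof}
\emph{Step 1: an unstable limit system.} Let $\beta(s)=g/(s+\gamma)$ and consider
\begin{equation}
\begin{aligned}
(sJ_1+D_1+h(s))x_1+\frac{\nu\sigma}s(x_1+x_2)&=0,\\
(sJ_2+D_2+k)x_2+\beta(s)(x_2-x_1)+\frac{\nu\sigma}s(x_1+x_2)&=0 .
\end{aligned}\label{eq:limit}
\end{equation}
Put $\varrho=k+\re\beta(\jj\nu)$ and $\xi=\beta(\jj\nu)/(2\varrho)$. Then $\re\xi\ge0$ and $\im\xi<0$, and \eqref{eq:violate} says that $\re h(\jj\nu)<\varrho|\xi|^2$. Choose $t$ strictly between these two numbers, and set $\sigma=-t/\im\xi>0$. The vector $(x_1,x_2)=(1,\xi)$ solves \eqref{eq:limit} if and only if $sJ_i+D_i=Z_i(s)$ for $i=1,2$, where
\[
Z_1(s)=-h(s)-\frac{\nu\sigma}s(1+\xi),\qquad
Z_2(s)=-k-\beta(s)\Big(1-\frac1\xi\Big)-\frac{\nu\sigma}s\Big(1+\frac1\xi\Big).
\]
At $s=\jj\nu$ we compute
\begin{align*}
\re Z_1&=t-\re h, & \im Z_1&=-\im h+\sigma(1+\re\xi),\\
\re Z_2&=\varrho-t/|\xi|^2, & \im Z_2&=-\im\beta+\sigma(1+\re\xi^{-1}).
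\end{align*}
All four numbers are positive. Take $s_0=\jj\nu+\varepsilon_0$ with $\varepsilon_0>0$ small. By continuity, $J_i=\im Z_i(s_0)/\nu$ and $D_i=\re Z_i(s_0)-\varepsilon_0J_i$ are positive. With these values, \eqref{eq:limit} has a nonzero solution at $s_0$. For large real $s$ it has none, because its matrix is $s\diag(J_1,J_2)+O(1)$.

\emph{Step 2: approximation by admissible parameters.} Keep $J_1,J_2,D_1,D_2$, and let
\[
K_1=C_2=1/\varepsilon,\qquad K_2=k,\qquad A_1=A_2=\sqrt{n\nu\sigma},\qquad\Le=\Lz/\varepsilon .
\]
Set all other diagonal entries of $C,K,J,D,A$ equal to $\varepsilon$. Modes with $\re s>0$ correspond to solutions $(x,V)$ of
\[
\Big(y+K+\frac{\Lp}{s+\gamma}\Big)x-KV=0,\qquad yx+YV=0 .
\]
Multiply row $1$ of the first equation and row $2$ of the second by $\varepsilon$. As $\varepsilon\to0$, the resulting $2n\times2n$ matrix converges locally uniformly on $\re s>0$. In particular,
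\[
A(sI+\Le)^{-1}A\to\frac{\nu\sigma}s(e_1+e_2)(e_1+e_2)^T .
\]
In the limit, the two scaled rows give $V_1=x_1$ and $V_2=0$. The rows $i\ge3$ give $(\Lp x)_i=0$ and $(\mathcal L(s)V)_i=0$. These equations determine $x$ and $V$ from $(x_1,x_2)$, and they yield $(\Lp x)_2=g(x_2-x_1)$ and $(\mathcal L(s)V)_1=h(s)x_1$. The two remaining rows are then \eqref{eq:limit}.

By Step~1, the limit determinant vanishes at $s_0$ but not identically. By Hurwitz's theorem on zeros of locally uniform limits, the determinant has a zero near $s_0$ for all small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp} and Theorem~\ref{th:pi}(c), (d)]
For Theorem~\ref{th:sharp}, relabel the pair as $(1,2)$. Then $h=1/r_{12}$ and $4\gamma h<g$. So \eqref{eq:violate} holds for $\nu=1$ and small $k$.

For Theorem~\ref{th:pi}(c), all inductances are positive, so $s\mathcal L(s)$ tends to a Laplacian as $s\to\infty$. Hence $h(\jj\nu)\to0$ as $\nu\to\infty$. Fix $\nu$ with $4\gamma\re h(\jj\nu)<g$, and then take $k$ small.

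For part (d), let $c>4$. Take $n=2$, one segment of resistance $R$, and $\gamma\ge\kappa/4$, so that Assumption~\ref{ass:damping} holds. Choose $k$ with $4<\tau^2g^2R/k<c$. Since $\re h(\jj\nu)=1/(R(1+\tau^2\nu^2))$, inequality \eqref{eq:violate} holds for large $\nu$. On the other hand, $\tau^2\Lp\LR^\dagger\Lp\preceq cK$ is equivalent to $\tau^2g^2R(1/K_1+1/K_2)\le c$. This holds for $K_2=k$ and large $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undamped}(a) and of ``only if'' in (d)]
Near $s=0$,
\[
G(s)=H/s+G_0+O(s),\qquad G_0=\LR NK+KNCN\Lp .
\]
We have $H1_n=0$ and $1_n^TH=0$. Also $H$ has rank $n-1$. Indeed, $Hv=0$ implies $\Lp v=cK1_n$, and summing the entries gives $c=0$.

Let $p$ be a real vector close to $1_n$, and let $H_p=H-\diag((Hp)_i/p_i)$. Then $H_pp=0$, the rank of $H_p$ is $n-1$, and $H_p$ has a left null vector $\hat p$ close to $1_n$. Both $p$ and $\hat p$ are positive. They are parallel if and only if $H^Tp=Hp$. For $b>0$ and small $\varepsilon>0$, set
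\[
A=\diag\big((p_i\hat p_i)^{-1/2}\big),\qquad J_0=A^2+\diag((Hp)_i/p_i)\succ0,\qquad J=J_0/\varepsilon^2,\qquad\Le=\varepsilon^2b\Lz .
\]
With $s=\varepsilon z$, the matrix $F(z,\varepsilon)=s(y(s)+G(s))$ extends analytically to a neighborhood of $(\jj,0)$, and
\[
F(z,\varepsilon)=z^2J_0+A^2+H+\varepsilon\Big(z(D+G_0)-\frac bzA\Lz A\Big)+O(\varepsilon^2).
\]
Now $F(\jj,0)=H_p$, whose adjugate is a nonzero multiple of $p\hat p^T$, and $\hat p^TJ_0p>0$. By Jacobi's formula and the implicit function theorem, $\det F$ has a zero $z(\varepsilon)$ with $z(0)=\jj$ and
\begin{equation}
z'(0)=-\frac{\hat p^T(D+G_0)p+b\,\hat p^TA\Lz Ap}{2\hat p^TJ_0p}. \label{eq:drift}
\end{equation}
If $z'(0)>0$, the closed loop is unstable for small $\varepsilon$. Let $c^0_{ij}$ be the weights of $\Lz$, and put $w_i=(\hat p_i/p_i)^{1/2}$. Then
\begin{equation}
\hat p^TA\Lz Ap=-\sum_{i<j}c^0_{ij}\frac{(w_i-w_j)^2}{w_iw_j}. \label{eq:negative}
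\end{equation}

If Assumption~\ref{ass:commute} fails, then $H\ne H^T$, and we can choose $p$ with $H^Tp\ne Hp$. The $w_i$ are not all equal, so \eqref{eq:negative} is negative. For any $D$, a large $b$ makes \eqref{eq:drift} positive. This proves (a).

It remains to treat the case where Assumption~\ref{ass:commute} holds and $C$ is not a multiple of $K$. We may take $\hat p=p$, and then \eqref{eq:negative} vanishes. From $NK1_n=1_n$ we get $G_01_n=0$ and $1_n^TG_0=1_n^TCN\Lp$. The latter vector is nonzero. Otherwise $NC1_n$ would be a multiple of $1_n$, and $C1_n$ a multiple of $K1_n$. Choose $v$ with $1_n^TG_0v<0$, and let $p=1_n+tv$ with $t>0$ small. Then
\[
p^TG_0p=t\,1_n^TG_0v+O(t^2)<0,
\]
so \eqref{eq:drift} is positive for all sufficiently small $D$.
\end{proof}

\section{Proof of Theorem~\ref{th:ff}}
We first record three properties of the integrator. For a mode with $\re s\ge0$, input $v$ and output $w=\cI v$:
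\begin{enumerate}
\item[(I1)] $\re v^*w\ge0$.
\item[(I2)] If $s=0$, then $v$ is a multiple of $1_n$ and $1_n^Tw=0$.
\item[(I3)] If $v=0$, then $1_n^Tw=0$. If also $w=0$, the state of the integrator is zero.
\end{enumerate}
For \eqref{eq:int1} we have $v^*w=\bar s\|\psi\|^2_{\Lp}$, and all three are immediate.

For \eqref{eq:int2}, put $o_{ij}=v_i-z_{ij}$ and $\lambda_{ij}=e^{-sd_{ij}}/(1+\theta s)$. Then $z_{ij}=\lambda_{ij}o_{ji}$. Also $|\lambda_{ij}|\le1$, with strict inequality for $s\ne0$. Summing over ordered pairs of neighbors in the tree,
\[
\re v^*w=\sum_{i,j}c^\phi_{ij}\big(|o_{ij}|^2-|z_{ij}|^2\big)=\sum_{i,j}c^\phi_{ij}\big(1-|\lambda_{ji}|^2\big)|o_{ij}|^2\ge0 .
\]
This is (I1). If $s=0$, then $v_i=z_{ij}+z_{ji}=v_j$ on every edge, and $w$ is the divergence of the flow $c^\phi_{ij}(z_{ji}-z_{ij})$. This gives (I2). It also gives (I3) for $s=0$, because a divergence-free flow on a tree is zero. If $s\ne0$ and $v=0$, then $z_{ij}=\lambda_{ij}\lambda_{ji}z_{ij}$, so $z=0$ and $w=0$. This completes (I3).

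After solving for $u$, the closed-loop system is a linear retarded differential equation. Consider a mode with $\re s\ge0$. By \eqref{eq:ff}, the AC areas obey \eqref{eq:acnet}, with delayed averaging, and with the input $P$ replaced by
\[
P'=P+Ku=Kx+\cI x .
\]
By (I1), $\re x^*P'\ge0$, so Lemma~\ref{lem:ac} gives $\bx_i=0$ for all $i$. By (I3), $1_n^TP'=0$. Lemma~\ref{lem:ac} then shows that $P'$, $\eta$ and all $\delta_i$ vanish. By (I3) again, so does the state of the first integrator.

On the DC side we are left with $Y(s)V=P=-Ku$ and $KV=Ku+\cI u$. Therefore
\[
0=\re V^*Y(s)V+\re(KV)^*u=\re V^*Y(s)V+\|u\|_K^2+\re u^*(\cI u).
\]
All three terms are nonnegative. Hence $u=0$ and $V=c1_n$. By (I3), $1_n^TKV=1_n^T\cI u=0$, so $V=0$ and $\cI u=0$. The line variables and the state of the second integrator thus vanish. The mode is zero, and the system is stable.

Finally, consider the equilibrium for a constant $P^m$. By (I2), $x$ and $u$ are multiples of $1_n$. The equation for $\delta_i$ gives $\bx_i=x_i1_{n_i}$. Summing the equations for $\eta$ gives $x=0$, and then $\eta$ is a multiple of $1_n$. Since $P=\LR V$, property (I2) yields $0=1_n^TP=-1_n^TKu$, so $u=0$. Hence
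\[
P_i^\gen=-a_i\eta_i,\qquad 1_n^TKV=1_n^T\cI u=0 .
\]
If the gains are tuned to the costs, these are the conditions \eqref{eq:kkt}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{dai2010} J.~Dai, Y.~Phulpin, A.~Sarlette, and D.~Ernst, ``Impact of delays on a consensus-based primary frequency control scheme for AC systems connected by a multi-terminal HVDC grid,'' in \emph{IREP Symposium on Bulk Power System Dynamics and Control}, 2010.
\bibitem{sarlette2012} A.~Sarlette, J.~Dai, Y.~Phulpin, and D.~Ernst, ``Cooperative frequency control with a multi-terminal high-voltage DC network,'' \emph{Automatica}, vol.~48, 2012.
\bibitem{andreasson2015} M.~Andreasson, R.~Wiget, D.~V. Dimarogonas, K.~H. Johansson, and G.~Andersson, ``Coordinated frequency control through MTDC transmission systems,'' arXiv:1505.07402, 2015.
\bibitem{andreasson2017} M.~Andreasson, R.~Wiget, D.~V. Dimarogonas, K.~H. Johansson, and G.~Andersson, ``Distributed frequency control through MTDC transmission systems,'' \emph{IEEE Trans. Power Systems}, vol.~32, no.~1, 2017. Statements are quoted from arXiv:1507.01958.
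\bibitem{watson2021} J.~D. Watson and I.~Lestas, ``Frequency and voltage regulation in hybrid AC/DC networks,'' \emph{IEEE Trans. Control Systems Technology}, vol.~29, 2021; arXiv:1812.10189.
\bibitem{subotic2021} I.~Suboti\'c and D.~Gro{\ss}, ``Power-balancing dual-port grid-forming power converter control for renewable integration and hybrid AC/DC power systems,'' arXiv:2106.10396, 2021.
\bibitem{li2022} M.~Li, J.~Watson, and I.~Lestas, ``Distributed optimal secondary frequency control in power networks with delay independent stability,'' arXiv:2208.09687, 2022.
\bibitem{spanos2005} D.~P. Spanos, R.~Olfati-Saber, and R.~M. Murray, ``Dynamic consensus on mobile networks,'' in \emph{IFAC World Congress}, 2005.
\bibitem{nasirian2015} V.~Nasirian, S.~Moayedi, A.~Davoudi, and F.~L. Lewis, ``Distributed cooperative control of DC microgrids,'' \emph{IEEE Trans. Power Electronics}, vol.~30, 2015.
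\bibitem{anderson1989} R.~J. Anderson and M.~W. Spong, ``Bilateral control of teleoperators with time delay,'' \emph{IEEE Trans. Automatic Control}, vol.~34, 1989.
\bibitem{niemeyer1991} G.~Niemeyer and J.-J.~E. Slotine, ``Stable adaptive teleoperation,'' \emph{IEEE J. Oceanic Engineering}, vol.~16, 1991.
\bibitem{chopra2006} N.~Chopra and M.~W. Spong, ``Passivity-based control of multi-agent systems,'' in \emph{Advances in Robot Control}. Springer, 2006.
\bibitem{hale1993} J.~K. Hale and S.~M. Verduyn~Lunel, \emph{Introduction to Functional Differential Equations}. Springer, 1993.
\bibitem{dorfler2013} F.~D\"orfler and F.~Bullo, ``Kron reduction of graphs with applications to electrical networks,'' \emph{IEEE Trans. Circuits and Systems I}, vol.~60, 2013.
\end{thebibliography}

\end{document}
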